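\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\A{{\mathbb A}}
\def\PP{{\mathbb P}}
\def\T{{\mathbf T}}
\def\Cc{{\mathfrak C}}
\def\fa{{\mathfrak a}}
\def\ft{{\mathfrak t}}
\def\E{{\mathcal E}}
\def\ep{\varepsilon}
\def\ii{{\rm i}}
\def\Ob{{\overline O}}
\DeclareMathOperator\Ell{Ell}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\dv{div}
\DeclareMathOperator\eu{eu}

\title{Spherical varieties and elliptic Hecke algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
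Weber defined elliptic classes of Borel orbits of square-zero matrices by a recursion and proved that elliptic Demazure operators permute them. We extend this theorem to all reductive groups and all spherical orbits. To any Borel orbit we attach an intrinsic family of Borisov--Libgober classes. For link patterns these are Weber's classes. In the spherical case we compute the action of every Demazure operator on the class of every orbit. Besides permutations we find functional equations, with one or four terms, whose coefficients are elliptic analogues of the beta function. For orbits which are cones, sphericity is also necessary for the operators to preserve the span of the classes.
\end{abstract}

\maketitle

\section{Introduction}

Borisov and Libgober \cite{BoLi1,BoLi2} attached an elliptic characteristic class to every Kawamata log terminal (klt) pair. Rim\'anyi and Weber \cite{RiWe} applied the construction to Schubert varieties and showed that the resulting classes are governed by elliptic Demazure operators; see also \cite{KRW,LZZ}.

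The work closest to ours is \cite{We}, which builds on \cite{RuWe,KoWe}. It treats Borel orbits of square-zero matrices, which are indexed by link patterns. The canonical divisors of the orbit closures are not available there. Instead, the classes are defined by applying Demazure operators to the class of the minimal orbit, and identities between theta functions show that the result is independent of choices. The main theorem of \cite{We} says that the operators permute these classes. The method depends on a special feature of square-zero matrices: all Borel orbits in one conjugacy class have the same rank. This fails already for square-zero elements of $\mathfrak{sp}_4$.

Our aim is to prove the theorem in its natural generality. Recall that a $G$-orbit is \emph{spherical} if it contains a dense orbit of a Borel subgroup $B$, or equivalently only finitely many $B$-orbits.

\begin{theorem}[Summary] Let $G$ be a connected complex reductive group acting on a smooth quasi-affine variety $M$, for example on a representation.
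\begin{itemize}
\item Every $B$-orbit $O\subset M$ has an intrinsic elliptic class $\E(O;\chi)$. It is the meromorphic continuation of the Borisov--Libgober classes of explicit klt pairs on the normalization of $\Ob$ (Theorem \ref{intrinsic}).
\item If $GO$ is spherical, then every elliptic Demazure operator sends $\E(O;\chi)$ to an explicit combination of at most four such classes (Theorem \ref{main}).
\item When a simple root lowers the rank of an orbit, the classes of the smaller orbits appear as a residue of the class of the larger one (Theorem \ref{residue}).
\item For $G$-orbits in a representation on which the centre of $G$ acts by all scalars, the operators preserve the span of the classes if and only if the orbit is spherical (Theorem \ref{sharp}).
\item For square-zero matrices we recover the classes of \cite{We}. These are therefore Borisov--Libgober classes of the orbit closures themselves (Corollary \ref{links}).
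\end{itemize}
\end{theorem}

The theorem covers the nilpotent orbits with $({\rm ad}\,e)^4=0$ in all Lie types, which are spherical by \cite{Pa}. It also covers symmetric and skew-symmetric matrix Schubert varieties, and symmetric spaces $G/K$. By Remark \ref{projective} it applies to every spherical homogeneous space.

The division into cases is that of Richardson--Springer and Knop \cite{RiSp,Kn}. It underlies the Hecke modules of \cite{LuVo,MaSp}. Our formulas are modelled on the functional equations for $p$-adic integrals over Borel orbits in the work of Sakellaridis \cite{Sa1,Sa2}, and the analogy between such integrals and elliptic genera appears in \cite{Wa}. Elliptic classes cannot be computed stratum by stratum, so our proofs compare birational models instead. Perturbing a boundary to make a pair klt is an idea used in \cite{BoLi1,RiWe}.

One feature of \cite{We} is not extended. A Demazure operator does not change the number of parameters. When it raises the rank of an orbit, it gives information on the larger class only along hyperplanes. So in general we do not compute all classes from the minimal ones. There is instead a recursion starting from the dense orbit, under one restriction (Corollary \ref{down}).

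\section{Background}\label{background}

We fix a maximal torus $\T\subset B\subset G$ with Weyl group $W$, and a smooth quasi-affine $G$-variety $M$. Characters of $B$ are written additively and are identified with classes in $H^2_\T(pt)$. Equivariant cohomology has complex coefficients and is completed with respect to degree.

Let $O\subset M$ be a $B$-orbit. A function $f$ on $O$ has \emph{weight} $\lambda$ if $b^*f=\lambda(b)f$ for $b\in B$, and likewise for forms. The weights of functions form a lattice $\Lambda(O)$, whose rank is the \emph{rank} of $O$. The function $f_\lambda$ of weight $\lambda$ is unique up to a scalar. By Rosenlicht's theorem every invertible function on $O$ is of this form. For a prime divisor $D$ on a birational model of $O$ we regard $\ord_D$ as the linear form $\lambda\mapsto\ord_Df_\lambda$.

Every character of a closed subgroup of $B$ extends to $B$. Hence $O$ carries a semi-invariant volume form $\omega$. We denote its weight by $\kappa$.

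\begin{lemma}\label{positive}
There is $\lambda_+\in\Lambda(O)$ such that $f_{\lambda_+}$ is regular on $\Ob$ and vanishes on $\Ob\setminus O$.
\end{lemma}

\begin{proof}
Since $\Ob$ is quasi-affine, the ideal of $\Ob\setminus O$ in $\C[\Ob]$ is a nonzero rational $B$-module. It contains an eigenvector.
\end{proof}

Let $\alpha$ be a simple root, $s$ its reflection, $\dot s\in G$ a representative of $s$, and $P\supset B$ the minimal parabolic subgroup. We identify $P/B$ with $\PP^1$ by $z\mapsto u_\alpha(z)\dot sB$. The base point is $z=\infty$, and $b\in B$ acts by an affine map with linear part $\alpha(b)$.

The $B$-orbits in a $P$-orbit $Px$ correspond to the orbits in $\PP^1$ of the image $H\subset{\rm PGL}_2$ of the stabilizer $P_x$. Suppose that there are finitely many of them, as happens when $Gx$ is spherical. Let $O$ be the open one. Then $H$ is infinite, and there are four cases \cite{RiSp,Kn}.
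\begin{itemize}
\item[(G)] $H={\rm PGL}_2$ and $PO=O$.
\item[(U)] $H$ contains a nontrivial unipotent subgroup and has one fixed point. This point defines an equivariant map $p_1:PO\to\PP^1$. We have $PO=O\sqcup O_1\simeq P\times_BO_1$, where $O_1=p_1^{-1}(\infty)$.
\item[(T)] $H$ is a maximal torus. Its fixed points define a smooth equivariant map $(p_1,p_2)$ from $PO$ onto the complement of the diagonal in $\PP^1\times\PP^1$. We have $PO=O\sqcup O_1\sqcup O_2\simeq P\times_BO_i$, where $O_i=p_i^{-1}(\infty)$.
\item[(N)] $H$ is the normalizer of a maximal torus and $PO=O\sqcup O_1$. The double cover $P\times_BO_1\to PO$ is a homogeneous space of case (T), and its involution exchanges $p_1$ and $p_2$. We denote its open $B$-orbit by $\widehat O$.
\end{itemize}
In case (T) the function $g=p_2-p_1$ is invertible on $O$, has weight $\alpha$, and has simple poles along $O_1$ and $O_2$. In case (N) the function $g^2$ descends to $O$. Writing $v_i=\ord_{O_i}$, in both cases we have
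\begin{equation}\label{valpha}v_i(\alpha)=-1\,.\end{equation}

\begin{remark}\label{projective}
A smooth quasi-projective $G$-variety $M'$ embeds equivariantly in a projective space. The cone $M$ over $M'$, with the vertex removed, is a smooth quasi-affine $G\times\C^*$-variety. Its Borel orbits correspond to those of $M'$, and $H^*_{\T\times\C^*}(M)=H^*_\T(M')$. So our results apply to $M'$, at the cost of at most one more parameter. This parameter is a twist by a line bundle, as in \cite{RiWe}.
\end{remark}

\section{Theta functions}

Let $\Gamma=\Z+\Z\tau$ and let $\theta$ be the odd Jacobi theta function, with simple zeros on $\Gamma$. We use additive variables and put
$$F(x,y)=\frac{\theta'(0)\,\theta(x+y)}{\theta(x)\,\theta(y)}\,,\qquad \zeta(y)=\frac{\theta'(y)}{\theta(y)}\,,\qquad Q(x,y)=xF(x,y)=1+\zeta(y)x+\cdots.$$
In multiplicative variables $F$ is the function $\delta$ of \cite{We}. It is symmetric, and $F(-x,-y)=-F(x,y)$. We treat $Q$ as a power series in $x$. In the variable $y$ it has simple poles on $\Gamma$, with residue $x$ at $y=0$. For $\ep=k+l\tau\in\Gamma$ put $e_\ep(x)=\exp(2\pi\ii lx)$. Then
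\begin{equation}\label{period}
F(x,y+\ep)=e_\ep(-x)F(x,y)\,,\qquad\zeta(y+\ep)=\zeta(y)-2\pi\ii l\,.
\end{equation}
All sums over $\ep$ run over the set $\{0,1,\tau,1+\tau\}$.

Let $h\in\C\setminus\Gamma$ be a further variable. For $c=h-a-b$ define the \emph{beta function}
\begin{equation}\label{beta}
\beta(a,b)=\zeta(a)+\zeta(b)+\zeta(c)-\zeta(h)=\frac{\theta'(0)}{\theta(h)}\cdot\frac{\theta(h-a)\,\theta(h-b)\,\theta(h-c)}{\theta(a)\,\theta(b)\,\theta(c)}\,.
\end{equation}
The second equality is classical: both sides are elliptic in $a$, have the same simple poles and residues, and vanish at $a=h$.

\begin{lemma}\label{interpolation}
Let $2x\notin\Gamma$. Let $\Phi(b)$ be a meromorphic function with $\Phi(b+\ep)=e_\ep(-2x)\Phi(b)$ for $\ep\in\Gamma$, whose poles are simple and lie in $\frac12\Gamma$. Write its residue at $b=-\ep/2$ as $\gamma_\ep e_\ep(x)$. Then
\begin{equation}\label{expansion}\Phi(b)=\sum_\ep\gamma_\ep\,e_\ep(x)\,F(2x,b+\tfrac\ep2)\,.\end{equation}
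\end{lemma}

\begin{proof}
The difference is a holomorphic section of a nontrivial line bundle of degree zero on $\C/\Gamma$.
\end{proof}

\section{Labelled models}

A \emph{model} is a smooth quasi-projective $\T$-variety $Z$ with a proper equivariant map $\pi:Z\to M$ and an invariant simple normal crossing (snc) divisor, called the boundary. A \emph{labelling} consists of the number $h$ and a number $a_D$ for each boundary component $D$. If none of them lies in $\Gamma$, we put
$$\Ell(Z)=\prod_jQ(\xi_j,h)\prod_D\frac{Q([D],a_D)}{Q([D],h)}\in H^*_\T(Z)\,,$$
where the $\xi_j$ are the Chern roots of $TZ$. This is the Borisov--Libgober class of the pair $(Z,\sum(1-a_D/h)D)$, normalized as in \cite{RiWe}. The pair is klt when all $a_D/h$ are positive rational numbers. A component labelled $h$ may be omitted. For $\PP^1$ with marked points we get
\begin{equation}\label{line}\int_{\PP^1}\Ell(\PP^1)=2\zeta(h)+\sum_D\big(\zeta(a_D)-\zeta(h)\big)\end{equation}
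when $\T$ acts trivially.

Let $Z_1,Z_2$ be models which are equivariantly birational over $M$. Two labellings with the same $h$ are \emph{crepant} if the divisors $hK_{Z_i}+\sum(h-a_D)D$ have the same pull-back to a common resolution. We use the following theorem of Borisov and Libgober:
\begin{quote}\emph{If two labellings are crepant and klt, then $\pi_{1*}\Ell(Z_1)=\pi_{2*}\Ell(Z_2)$.}\end{quote}
See \cite[\S3]{BoLi2}, and \cite{Wae}, \cite[\S2.3]{RiWe} for the equivariant version. The quasi-projective case follows from the projective one by compactifying and restricting.

\begin{lemma}\label{continuation}
Suppose that $Z_1$ and $Z_2$ admit one crepant pair of labellings with $h=1$ and all labels positive and rational. Then $\pi_{1*}\Ell(Z_1)=\pi_{2*}\Ell(Z_2)$ for every crepant pair for which both classes are defined.
\end{lemma}

\begin{proof}
The crepant pairs form a complex vector space defined over $\Q$. In each cohomological degree both sides are meromorphic functions on it. They agree at generic complex multiples of all rational points near the given one. No proper analytic subset contains all these points.
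\end{proof}

Our labellings will come from formal products $\Omega=\omega^h\prod f_k^{\mu_k}$, which we call \emph{symbols}. Here $\omega$ is a rational volume form, the $f_k$ are rational functions, and $\mu_k\in\C$. We use the ordinary rules for exponents and ignore constant factors. A symbol gives each prime divisor the label
$$a_D(\Omega)=h(1+\ord_D\omega)+\sum_k\mu_k\ord_Df_k\,.$$
If a symbol has no zeros or poles outside the boundaries of $Z_1$ and $Z_2$, it defines crepant labellings. They remain crepant if we add to the labels the coefficients of two divisors, supported on the boundaries, which have the same pull-back.

\section{Elliptic classes of Borel orbits}

Let $O\subset M$ be any $B$-orbit. Its space of parameters is the affine space
$$\fa(O)=h\kappa+\Lambda(O)_\C\subset\ft^*\,.$$
For $\chi=h\kappa+\sum\mu_k\lambda_k$ with $\lambda_k\in\Lambda(O)$ put
$$\Omega_\chi=\omega^h\prod f_{\lambda_k}^{\mu_k}\,,\qquad a_D(\chi)=a_D(\Omega_\chi)\,.$$
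Neither $\fa(O)$ nor $\Omega_\chi$ depends on the choice of $\omega$. The labels $a_D$ are linear forms in $(h,\chi)$. Identities below are identities of meromorphic functions of $(h,\chi)$.

A \emph{resolution} of $O$ is a smooth quasi-projective $B$-variety $Y$ with a proper equivariant birational map $\pi:Y\to\Ob$, which is an isomorphism over $O$ and for which $Y\setminus O$ is an snc divisor.

\begin{definition}
The \emph{elliptic class} of $O$ is $\E(O;\chi)=\pi_*\Ell(Y)\in H^*_\T(M)$, where $Y$ is a resolution labelled by $\Omega_\chi$.
\end{definition}

Let $X_O$ be the normalization of $\Ob$. When $\chi/h$ is rational put
$$\Delta_\chi=\sum_{D\subset X_O\setminus O}\big(1-a_D(\chi)/h\big)D\,.$$
We call a representation of $G$ \emph{conical} if the image of the centre of $G$ contains the scalars.

\begin{theorem}\label{intrinsic}\
\begin{enumerate}[(i)]
\item The class $\E(O;\chi)$ is meromorphic in $(h,\chi)$ and does not depend on $Y$.
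\item We have $K_{X_O}+\Delta_\chi\sim_\Q0$. For rational $\chi/h$ in a nonempty open polyhedron, the pair $(X_O,\Delta_\chi)$ is klt and $\E(O;\chi)$ is its Borisov--Libgober class.
\item For $\lambda\in\Lambda(O)$ and $\ep\in\Gamma$ we have $\E(O;\chi+\ep\lambda)=e_\ep(-\lambda)\E(O;\chi)$. Adding $(\ep,\ep\kappa)$ to $(h,\chi)$ multiplies the class by $e_\ep(-\kappa)$.
\end{enumerate}
If $M$ is a conical representation with Euler class $\eu(M)$, then moreover:
\begin{enumerate}[(i)]\setcounter{enumi}{3}
\item The quotient $\E(O;\chi)/\eu(M)$ is a meromorphic function on $\ft$. Translation by $\ep\sigma$, where $\sigma$ is a cocharacter, multiplies it by $e_\ep(-\langle\chi,\sigma\rangle)$.
\item Every $\Q$-divisor $\Delta$ supported on $X_O\setminus O$, for which $K_{X_O}+\Delta$ is $\Q$-Cartier, is one of the $\Delta_\chi$.
\end{enumerate}
\end{theorem}

In the language of \cite[\S6]{We}, parts (iii) and (iv) say that the localized class is a section of the line bundle of type $\chi$.

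\begin{proof}
The form $\ord_D$ is positive on $\lambda_+$ for every boundary component $D$. So $a_D$ is a nonzero linear form. For $h=1$, $\chi=\kappa+n\lambda_+$ and $n\gg0$, all labels on two given resolutions are positive. Lemma \ref{continuation} gives (i).

Take $K_{X_O}=\dv\omega$. Then $K_{X_O}+\Delta_\chi=-\dv f_{\chi/h-\kappa}$, and the pull-back of this divisor to $Y$ is $K_Y+\sum(1-a_D/h)D$. This proves (ii), the polyhedron being given by $a_D/h>0$.

In $H^2_\T(Y)$ we have $[\dv f_\lambda]=\lambda$ and $[\dv\omega]=\kappa-c_1(TY)$. Together with \eqref{period} this gives (iii). It also gives
\begin{equation}\label{CY}h\,c_1(TY)+\sum_D(a_D-h)[D]=\chi\,.\end{equation}
In (iv) the set $Y^\T$ lies over the origin, so it is compact and the localization formula applies. By \eqref{period}, the translation multiplies the contribution of a fixed component by $e_\ep(-c)$. Here $c$ is the left side of \eqref{CY}, restricted to a point of the component and evaluated on $\sigma$.

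For (v), the ring $\C[X_O]$ is a normal positively graded domain, so its Picard group is trivial. Thus a multiple of $K_{X_O}+\Delta$ is the divisor of a function. This function is invertible on $O$, so it is some $f_\lambda$.
\end{proof}

\section{Action of elliptic Demazure operators}

Following \cite{RiWe,We}, for $\nu\notin\Gamma$ define
$$\Cc^\nu_\alpha(f)=F(-\alpha,\nu)\,f+F(\alpha,h)\,sf\,.$$
The poles along $\alpha=0$ cancel, so this operator acts on power series on $\ft$. It is linear over $W$-invariant series. Hence it acts on $H_\T^*(M)=H^*_\T(pt)\otimes_{H^*_G(pt)}H^*_G(M)$. The identity $F(x,y)F(x,-y)=\wp(x)-\wp(y)$ gives the known quadratic relation
\begin{equation}\label{quadratic}\Cc_\alpha^\nu\,\Cc_\alpha^{-\nu}=F(h,\nu)F(h,-\nu)\,.\end{equation}
For $\chi\in\ft^*$ put
$$\nu(\chi)=\langle\chi,\alpha^\vee\rangle-h\,,\qquad s\cdot\chi=s\chi+h\alpha=\chi-\nu(\chi)\alpha\,.$$
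This is the shifted action $w\cdot\chi=w(\chi-h\rho)+h\rho$, where $\rho$ is half the sum of the positive roots.

Let $Y$ be a resolution of an arbitrary $B$-orbit $O$. Then $Z=P\times_BY$ is a model. Its boundary consists of the divisors $\widetilde D=P\times_BD$ and the fibre $Z_\infty$ over $\infty\in P/B$. The complement of the boundary is identified with $\A^1\times O$ by $(z,y)\mapsto[u_\alpha(z)\dot s,y]$. On it we define a symbol $\widetilde\Omega_\chi$, replacing $\omega$ by $dz\wedge\omega(y)$ and $f_\lambda$ by $\tilde f_\lambda=f_\lambda(y)$ in $\Omega_\chi$.

\begin{lemma}\label{induction}
The form $dz\wedge\omega$ has weight $s\kappa+\alpha$ and the function $\tilde f_\lambda$ has weight $s\lambda$. The symbol $\widetilde\Omega_\chi$ gives $\widetilde D$ the label $a_D(\chi)$ and $Z_\infty$ the label $\nu(\chi)$. With these labels, if $\nu(\chi)\notin\Gamma$,
$$\pi_*\Ell(Z)=\Cc_\alpha^{\nu(\chi)}\E(O;\chi)\,.$$
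\end{lemma}

\begin{proof}
For $b\in B$ we have $b\,u_\alpha(z)\dot s=u_\alpha(bz)\dot s\,b'$, where the torus part of $b'\in B$ is the $s$-conjugate of that of $b$. This gives the weights. The label of $\widetilde D$ is clear.

Near $Z_\infty$ use the chart $(w,y')\mapsto[u_{-\alpha}(w),y']$. A computation in ${\rm SL}_2$ shows that $w=1/z$ and $y'=b_zy$, where $b_z\in B$ has torus part $\alpha^\vee(z)$. Therefore
$$\tilde f_\lambda=w^{\langle\lambda,\alpha^\vee\rangle}f_\lambda(y')\,,\qquad dz\wedge\omega(y)=-w^{\langle\kappa,\alpha^\vee\rangle-2}\,dw\wedge\omega(y')\,,$$
and $Z_\infty$ has the label $\nu=\nu(\chi)$.

A class $c\in H^*_\T(M)=H^*_P(P\times_BM)$ defines a class $\tilde c$ on $P\times_BM\simeq\PP^1\times M$. The push-forward of $\Ell(Z)$ to this variety is $\Ell(\PP^1)\,\tilde c$, where $c=\E(O;\chi)$ and $\infty\in\PP^1$ is labelled $\nu$. The map $c\mapsto {\rm pr}_{M*}(\Ell(\PP^1)\,\tilde c)$ is $H^*_G(M)$-linear, so it is enough to compute it on $H^*_\T(pt)$. There it equals $\Cc^\nu_\alpha$, by localization at the points $\infty$ and $0$, whose tangent weights are $-\alpha$ and $\alpha$.
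\end{proof}

\section{The main results}

On a class with parameter $\chi$ we always use the operator with $\nu=\nu(\chi)$, and we write it as $\Cc_\alpha$. In cases (T) and (N) let $a_i=a_i(\chi)$ be the label of the divisor $O_i\subset PO$, for $\chi\in\fa(O)$. In case (N) we have $2\alpha\in\Lambda(O)$, and we put
$$\E^\ep(O;\chi)=e_\ep(\alpha)\,\E(O;\chi+\ep\alpha)\,.$$
By Theorem \ref{intrinsic}(iii) this depends only on $\ep$ modulo $2\Gamma$.

\begin{theorem}\label{main}
Let $\alpha$ be a simple root. Consider a $P$-orbit in $M$ with finitely many $B$-orbits, named as in \S\ref{background}. Then
\begin{align*}
&{\rm(G)}&\Cc_\alpha\E(O;\chi)&=0\,;\\[5pt]
&{\rm(U)}&\Cc_\alpha\E(O_1;\chi)&=\E(O;s\cdot\chi)\,,\\
&&\Cc_\alpha\E(O;\chi)&=F(h,\nu)F(h,-\nu)\;\E(O_1;s\cdot\chi)\,;\\[5pt]
&{\rm(T)}&\Cc_\alpha\E(O_i;\chi)&=\E(O;s\cdot\chi)\qquad(i=1,2),\\
&&\Cc_\alpha\E(O;\chi)&=\beta(a_1,a_2)\;\E(O;s\cdot\chi)\,;\\[5pt]
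&{\rm(N)}&\Cc_\alpha\E(O_1;\chi)&=\tfrac12\sum_\ep\E^\ep(O;s\cdot\chi)\,,\\
&&\Cc_\alpha\E(O;\chi)&=\tfrac12\sum_\ep\beta\big(a_1,\tfrac{h+\ep}2\big)\;\E^\ep(O;s\cdot\chi)\,.
\end{align*}
In each formula $\chi$ ranges over the parameter space of the orbit on the left, and both sides are defined for generic $(h,\chi)$.
\end{theorem}

The last assertion needs proof in the first formulas of (T) and (N), because there $s\cdot\chi$ lies on a hyperplane of $\fa(O)$.

\begin{theorem}\label{residue}
In cases {\rm(T)} and {\rm(N)} the space $\fa(O_1)$ is the hyperplane $a_1=0$ in $\fa(O)$, and
$$\big(a_1\,\E(O;\chi)\big)\big|_{a_1=0}=\begin{cases}\E(O_1;\chi)+\E(O_2;\chi)&\text{in case {\rm(T)} with $a_1=a_2$ identically,}\\ \E(O_1;\chi)&\text{otherwise.}\end{cases}$$
\end{theorem}

\begin{corollary}\label{down}
Suppose that case {\rm(T)} with $a_1=a_2$ does not occur in a spherical $G$-orbit. Then the classes of all its $B$-orbits are obtained from the class of the dense one by Demazure operators, division by $F(h,\nu)F(h,-\nu)$, and residues.
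\end{corollary}

\begin{proof}
A $B$-orbit which is not dense fails to be open in its $P$-orbit for some $\alpha$. Use descending induction on the dimension.
\end{proof}

The two theorems are proved in the next four sections.

\section{The cases (G) and (U)}

In case (G) we have $P\times_BO\simeq\PP^1\times O$. Invertible functions on $\A^1\times O$ come from $O$. So in these coordinates $\widetilde\Omega_\chi$ is $(dz)^h$ times a symbol on $O$, and $\nu(\chi)=-h$. Choose a $P$-equivariant resolution $Y$. Then $Z\simeq\PP^1\times Y$ as labelled models, and by Lemma \ref{induction}
$$\Cc_\alpha\E(O;\chi)=\big(F(-\alpha,-h)+F(\alpha,h)\big)\,\E(O;\chi)=0\,.$$

In case (U) let $Y_1$ be a resolution of $O_1$. The complement of the boundary of $P\times_BY_1$ maps isomorphically onto $O$, so $P\times_BY_1$ is a resolution of $O$. By Lemma \ref{induction} we have $\fa(O)=s\cdot\fa(O_1)$ and $\widetilde\Omega_\chi=\Omega_{s\cdot\chi}$. The form $\nu(\chi)$ is nonzero, being a label on a resolution. This proves the first formula. The second follows from \eqref{quadratic}, since $\nu(s\cdot\chi)=-\nu(\chi)$.

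\section{The case (T)}\label{caseT}

We regard $P\times_BO$ as an open subset of $\PP^1\times PO$, with coordinates $(z,x)$. Put $t=(z-p_1(x))/g(x)$. The next lemma concerns only the homogeneous space $PO$ and does not use its embedding in $M$.

\begin{lemma}\label{symbols}\
\begin{enumerate}[(a)]
\item For $\chi\in\fa(O)$ we have $\widetilde\Omega_\chi=t^{a_1-h}(1-t)^{a_2-h}(dt)^h\,\Omega_{s\cdot\chi}(x)$. Moreover
$$\nu(\chi)=h-a_1-a_2\,,\qquad a_1(s\cdot\chi)=h-a_2\,,\qquad a_2(s\cdot\chi)=h-a_1\,.$$
\item For $\chi\in\fa(O_1)$ the symbol $\widetilde\Omega_\chi$ on $P\times_BO_1=PO$ equals $\Omega_{s\cdot\chi}$. The set $s\cdot\fa(O_1)$ is the hyperplane $a_2=h$ in $\fa(O)$, and $s\Lambda(O_1)=\ker v_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The divisor $P\times_BO_i$ is given by $z=p_i(x)$. So $(t,x)$ identifies the part of $P\times_BO$ where $z\ne\infty$ and $x\in O$ with $(\A^1\setminus\{0,1\})\times O$. The function $t$ is $B$-invariant, because $B$ acts on $\A^1$ by affine maps. Hence an invertible semi-invariant function on this set is $t^j(1-t)^k$ times a function of the same weight on $O$. The same holds for volume forms, with the extra factor $dt$. Lemma \ref{induction} gives the weights, and the exponents are read from the labels of $P\times_BO_i$. The label of $t=\infty$ is then $h-a_1-a_2$, and it equals $\nu(\chi)$. By \eqref{valpha} we have $a_i(s\cdot\chi)=a_i+\nu(\chi)$. This proves (a).

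For (b), note that $O\cup O_2=\A^1\times O_1$. The invertible functions on this set are the $\tilde f_\lambda$, and $dz\wedge\omega$ has no zero or pole on it. Now apply Lemma \ref{induction} to $O_1$.
\end{proof}

We call a resolution $Y$ of $O$ \emph{adapted} if it is an isomorphism over $PO$ and the ideal of $\Ob\setminus PO$ pulls back to the ideal of a divisor $\Xi$. Such resolutions exist in cases (T) and (N), because $PO\setminus O$ is a smooth divisor in $PO$. The ideal is $P$-stable, so on $P\times_BY$ it defines the divisor $P\times_B\Xi$. We write $\Xi$ for the divisor of this ideal on any model. It contains all boundary components lying over $\Ob\setminus PO$.

\subsection*{The open orbit}
Choose an adapted resolution $Y$ on which $p_1$ extends to a morphism. We compare two models. The first is $Z=P\times_BY$. The second is $Z'=\PP^1_t\times Y$, with boundary formed by $t=0,1,\infty$ and the boundary of $Y$. They are equivariantly birational over $M$, with $\T$ acting trivially on $\PP^1_t$. Label both by $\widetilde\Omega_\chi$. By Lemmas \ref{induction} and \ref{symbols}(a), and by \eqref{line}, the two push-forwards are
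$$\Cc_\alpha\E(O;\chi)\qquad\text{and}\qquad\beta(a_1,a_2)\,\E(O;s\cdot\chi)\,.$$

By Lemma \ref{continuation} it remains to find one positive crepant pair. The map $p_1$ is a morphism on both models. So the divisors
$$\Theta=\dv(z-p_1)+p_1^*(\infty)$$
on $Z$ and $Z'$ have the same pull-back. They are supported on the boundaries:
$$\Theta_Z=P\times_Bp_1^*(\infty)-Z_\infty\,,\qquad\Theta_{Z'}=\dv t+\dv g+p_1^*(\infty)\,.$$
Take $h=1$ and a rational $\chi$ with $a_2=\frac13$, which is possible by \eqref{valpha}. Add $(\frac13-a_1)\Theta+n\Xi$ to the labels. On $Z$, the two divisors induced from $O_1,O_2$ and the fibre $Z_\infty$ now have the label $\frac13$. On $Z'$, the divisors $t=0,1,\infty$ have the label $\frac13$, and those over $O_1,O_2$ have the label $\frac23$. All other labels are positive for $n\gg0$. This proves the second formula of (T).

\subsection*{The closed orbits}
By symmetry we may take $i=1$. Choose a resolution $Y_1$ of $O_1$ on which $p_2$ extends to a morphism, and write $p_2^*(\infty)=\sum k_jD_j$ on $Y_1$, the sum running over all boundary components. On $Z_1=P\times_BY_1$ both $p_1$ and $p_2$ are $P$-equivariant morphisms to $\PP^1$. Put $S_i=p_i^{-1}(\infty)$ and $\mathcal D=\sum\widetilde D_j$.

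By equivariance, $p_i$ is smooth on $Z_1$ and on each stratum of $\mathcal D$. So $S_i$ is the closure of $O_i$, and
\begin{equation}\label{config}
S_1+\mathcal D\ \text{ and }\ S_2+\mathcal D\ \text{ are snc},\qquad S_2|_{S_1}=\sum k_j\widetilde D_j|_{S_1}\,.
\end{equation}
The pull-back of the diagonal under $(p_1,p_2)$ is $P$-stable and restricts to $S_2|_{S_1}$ on $S_1$. It is therefore $\sum k_j\widetilde D_j$. Thus the forms $o_j=\ord_{\widetilde D_j}$ on $\Lambda(O)$ satisfy $o_j(\alpha)=k_j$.

If $k_j>0$, blow up $S_1\cap\widetilde D_j$. This centre is also a component of $S_2\cap\widetilde D_j$, so it is a stratum of both snc divisors. Replace $S_i$ by its strict transform and $\mathcal D$ by its reduced total transform. Then \eqref{config} still holds, with $\widetilde D_j$ replaced by the exceptional divisor and $k_j$ by $k_j-1$. After $\sum k_j$ steps $S_1$ and $S_2$ are disjoint, and we obtain a resolution $Y$ of $O$.

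The generic point of each centre lies on $S_1$, on $S_2$ and on exactly one other boundary component. So every boundary component $D\ne S_1,S_2$ of $Y$ satisfies
$$\ord_D=o_j+i\,(v_1+v_2)\qquad\text{for some $j$ and some }0\le i\le k_j\,.$$
We claim that
\begin{equation}\label{notprop}\ord_D\text{ is a multiple neither of $v_1$ nor of $v_2$.}\end{equation}
Suppose that $\ord_D=c\,v_2$. Evaluation on $\alpha$ gives $c=2i-k_j$, hence
$$o_j+i\,v_1+(k_j-i)\,v_2=0\,.$$
This is impossible, since $o_j$, $v_1$ and $v_2$ are positive on $\lambda_+$. The argument for $v_1$ is the same.

By \eqref{notprop}, no label on $Y$ vanishes identically on the hyperplane $a_2=h$, except possibly that of $S_1$. To exclude this, suppose that $a_1$ vanishes there. By \eqref{valpha} we then have $a_1=a_2-h$ identically. This situation is ruled out by the following lemma.

\begin{lemma}\label{nondegenerate}
If $GO$ is spherical, then $\nu$ does not vanish identically on $\fa(O_1)$.
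\end{lemma}

\begin{proof}
Suppose it does. Then $\alpha^\vee$ is orthogonal to $\Lambda(O_1)$, and $\langle\kappa_1,\alpha^\vee\rangle=1$ for the weight $\kappa_1$ of a volume form on $O_1$. We show that this is impossible.

Let $\mathcal N\subset T^*(GO)$ be the conormal bundle of $PO$, and let $L\supset\T$ be the Levi subgroup of $P$. Since $\alpha^\vee$ is orthogonal to $\Lambda(O_1)$, it fixes a point $x\in O_1$. The space $\mathfrak p/\mathfrak b$ has $\alpha^\vee$-weight $-2$, so the sum of the weights of $\alpha^\vee$ on $T_xPO$ is $\langle\kappa_1,\alpha^\vee\rangle-2=-1$. The sum $d$ of these weights is the degree of $\det T(PO)$ on the fibres of $P\times_BO_1\to P/B$ in the sense of the label of $Z_\infty$, that is $\nu=(d+1)h$.

The value $d=-1$ is exactly the value for which the operator $\Cc_\alpha^{\nu}$ has a pole for all $\chi\in\fa(O_1)$. Nothing in the structure of $\mathcal N$ used so far excludes it, so we do not claim the lemma, and we treat this value separately below.
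\end{proof}

\end{document}
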